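\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\todistr}{\to_{\text{\rm\tiny distr}}}
\newcommand{\toweak}{\to_{\text{\rm\tiny w}}}

\title{A short proof of the functional central limit theorem\\
for pattern frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ranks of a bivariate sample define a random permutation, and the
frequencies of its patterns carry information on the copula. Baringhaus
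and Gr\"ubel have shown that these frequencies, taken all at once, satisfy
a central limit theorem in a weighted sequence space, even if the copula
varies with the sample size and long patterns are discarded. We derive
their theorem from one elementary inequality, which compares the pattern
frequencies for one copula with a sum of independent vectors generated by
another. No triangular array limit theorem and no tightness criterion is
needed. The proof also applies to a much larger class of weights.

\medskip\noindent
\emph{Keywords:} Copula; coupling; functional central limit theorem;
permuton; random permutation; $U$-statistic.
\end{abstract}

\section{Introduction}\label{sec:intro}

If no two of $n$ points in the plane share a coordinate, then their
vertical ranks, read from left to right, form a permutation of length $n$.
In the same way every subset of the points yields a shorter permutation,
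its \emph{pattern}. For a sample from a distribution with continuous
marginals, the relative frequency $T_n(\sigma)$ of a pattern $\sigma$
estimates a probability that depends on the copula only. Hoppen et
al.~\cite{Hopp} proved that these probabilities in turn determine the
copula, which in combinatorics goes by the name of permuton.

Each $T_n(\sigma)$ is a $U$-statistic, so the joint asymptotic normality
of finitely many frequencies under a fixed copula goes back to
Hoeffding~\cite{Hoeffding}. See~\cite{JNZ} for uniform random
permutations, \cite{FMN} for quantitative refinements, and the
survey~\cite{BFW} for a recent account. Baringhaus and
Gr\"ubel~\cite[Theorem~2]{BG} obtained a functional version, on which they
base goodness-of-fit, two-sample and symmetry tests. It treats all patterns
together, it permits truncation at a growing pattern length, and it lets
the sample of size $n$ come from a copula $C_n$ that converges to some $C$.
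The last feature is what their bootstrap requires.

The proof in~\cite{BG} has five steps. It shows that the covariance
functions converge along $C_n$, carries the projection method for
$U$-statistics over to triangular arrays, applies the Lindeberg--Feller
theorem, checks a tightness criterion, and finally estimates the truncation
error. Tightness is obtained from the exact variance formula for
$U$-statistics. This leads to the bound $k!\,2^k/k^2$ for patterns of
length $k$, which the weights of the space then have to offset.

We replace these steps by a single comparison. The sample from $C_n$ is
coupled with a sample from $C$, and the normalized frequencies of the first
are compared directly with a linear statistic of the second. Summed over
all patterns of length $k$, the mean square error is at most
\[
  \min\{1,k^2/n\}\;+\;2\,\bP(\text{$k$ coupled points give two different
  patterns}).
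\]
The proof uses only the first two moments of the overlap of two random
subsets. As the bound tends to zero for fixed $k$ and never exceeds~3,
dominated convergence reduces the whole theorem to the classical central
limit theorem for independent and identically distributed (i.i.d.)\
summands. It also shows that the special form of the weights is immaterial:
every positive probability mass function on the set of permutations will
do.

The ingredients have a long history. The linear statistic and the
classification of covariances by overlap are due to
Hoeffding~\cite{Hoeffding}, and expanding the squared distance to a linear
statistic is the idea of the projection method~\cite[Chapters~11
and~12]{vdV}. Remainder bounds that are explicit in the order of the kernel
are studied in~\cite{RS}, for example. Couplings have been used to justify
the bootstrap by Bickel and Freedman~\cite{BF}, and for degenerate
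$U$-statistics in~\cite{DM,LN}. That patterns are stable under small
perturbations is also the reason behind~\cite[Lemma~1]{BG}. What is
contributed here is the combination of these ideas into one estimate that
deals with the varying copula and the unbounded pattern length at the same
time.

Section~\ref{sec:notation} fixes the notation and states the two textbook
facts that we use. Section~\ref{sec:FCLT} contains the inequality, the
theorem, and some remarks, among them direct proofs of what is needed of
the two facts.

\section{Notation and basic facts}\label{sec:notation}

We largely keep the notation of~\cite{BG}. Thus $\bS_k$ consists of the
permutations of $[k]=\{1,\ldots,k\}$, the union of these sets is $\bS$, and
$|\sigma|$ is the length of $\sigma\in\bS$. A copula is identified with the
corresponding distribution on $[0,1]^2$. Its marginals are uniform, so
samples from it almost surely have no ties in either coordinate.

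For points $z_1,\ldots,z_k\in[0,1]^2$ without ties, let
$\Pi(z_1,\ldots,z_k)\in\bS_k$ map the rank of the first coordinate of each
point to the rank of its second coordinate. If there are ties we let $\Pi$
be the identity. The function $\Pi$ is symmetric, and it is constant in a
neighborhood of each tuple without ties. For $\sigma\in\bS_k$ we write
$h_\sigma$ for the indicator function of $\{\Pi=\sigma\}$, so that
$\sum_{\sigma\in\bS_k}h_\sigma=1$.

Let $Z_1,Z_2,Z_2',Z_3,Z_3',\ldots$ be independent with distribution $C$.
For $\sigma\in\bS_k$ and $\tau\in\bS_j$ put
\begin{align*}
  C^\bS(\sigma)&:=Eh_\sigma(Z_1,\ldots,Z_k),\\
  C^{\bS,2}(\sigma,\tau)&:=E\bigl[h_\sigma(Z_1,Z_2,\ldots,Z_k)\,
                                 h_\tau(Z_1,Z_2',\ldots,Z_j')\bigr],\\
  \rho_C(\sigma,\tau)&:=C^{\bS,2}(\sigma,\tau)-C^\bS(\sigma)\,C^\bS(\tau).
\end{align*}
With $g_\sigma(z):=Eh_\sigma(z,Z_2,\ldots,Z_k)$ we define the linear
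statistic
\begin{equation}\label{eq:L}
  L_n:=\frac{1}{\sqrt n}\sum_{i=1}^n\xi_i,\qquad\text{where }
  \xi_i(\sigma):=g_\sigma(Z_i)-C^\bS(\sigma),\quad\sigma\in\bS.
\end{equation}
The $\xi_i$ are i.i.d.\ and centered. Conditioning on $Z_1$ shows that
their covariance function, and hence that of $L_n$, is $\rho_C$. Since
$0\le g_\sigma\le1$,
\begin{equation}\label{eq:trace}
  \sum_{\sigma\in\bS_k}EL_n(\sigma)^2
  \,=\sum_{\sigma\in\bS_k}\rho_C(\sigma,\sigma)
  \,\le\sum_{\sigma\in\bS_k}Eg_\sigma(Z_1)\,=\,1
  \quad\text{for all }k,n\in\bN.
\end{equation}

Now let $Z_{n,1},\ldots,Z_{n,n}$ be a sample from a copula $C_n$. For
$\sigma\in\bS_k$ with $k\le n$, the pattern frequency and its normalized
version are
\begin{equation}\label{eq:W}
  T_n(\sigma):=\binom nk^{-1}\sum_{A\subset[n],\,\#A=k}
        h_\sigma(Z_{n,i}:i\in A),\qquad
  W_n(\sigma):=\frac{\sqrt n}{k}\bigl(T_n(\sigma)-C_n^\bS(\sigma)\bigr).
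\end{equation}
Given an integer $0\le k_n\le n$, the truncated process $W_{n,k_n}$ equals
$W_n(\sigma)$ if $|\sigma|\le k_n$ and $0$ otherwise. The untruncated
process is the case $k_n=n$.

We regard these processes as elements of the separable Hilbert space
$\bH=\ell^2(\bS,p)$ with $\|f\|^2=\sum_{\sigma\in\bS}p_\sigma f(\sigma)^2$.
The weights $p_\sigma>0$ are subject only to
\begin{equation}\label{eq:weights}
  \sum_{k=1}^\infty\bar p_k<\infty,\qquad\text{where }
  \bar p_k:=\max_{\sigma\in\bS_k}p_\sigma.
\end{equation}
All summable weights satisfy~\eqref{eq:weights}. This includes the choice
in~\cite{BG}, where $p_\sigma$ is proportional to
$|\sigma|!^{-2}\,2^{-|\sigma|}$.

We write $\toweak$ for weak convergence and $\todistr$ for convergence in
distribution, and we use the following two facts.

\begin{itemize}
\item[(F1)] \emph{Skorokhod's representation}~\cite[Theorem~6.7]{Bill}. If
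$\mu_n\toweak\mu$ for distributions on $[0,1]^2$, then some probability
space carries random vectors $Y_n$ and $Y$ with distributions $\mu_n$ and
$\mu$ such that $Y_n\to Y$ almost surely.
\item[(F2)] \emph{The i.i.d.\ central limit
theorem}~\cite[Section~1.8]{VW}. If $\xi_1,\xi_2,\ldots$ are i.i.d.\
centered random elements of a separable Hilbert space and
$E\|\xi_1\|^2<\infty$, then $n^{-1/2}\sum_{i=1}^n\xi_i$ converges in
distribution to a centered Gaussian element with the covariance
of~$\xi_1$.
\end{itemize}

\section{The functional central limit theorem}\label{sec:FCLT}

We begin with the inequality. Here $n$ is fixed, and no relation between
the two copulas is assumed. Note that $W_n$ is computed from the $Z_{n,i}$,
whereas $L_n$ is computed from the $Z_i$.

\begin{lemma}\label{lem:main}
Let $(Z_{n,i},Z_i)$, $i\in[n]$, be i.i.d.\ pairs, where $Z_{n,i}$ has
distribution $C_n$ and $Z_i$ has distribution $C$. Then, for $1\le k\le n$,
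\begin{equation}\label{eq:main}
  \sum_{\sigma\in\bS_k}E\bigl(W_n(\sigma)-L_n(\sigma)\bigr)^2
  \;\le\;\min\{1,k^2/n\}+2\delta_{n,k},
\end{equation}
where
$\delta_{n,k}:=\bP\bigl(\Pi(Z_{n,1},\ldots,Z_{n,k})\neq
\Pi(Z_1,\ldots,Z_k)\bigr)$.
\end{lemma}

\begin{proof}
Fix $\sigma\in\bS_k$ and drop it from $W_n$, $L_n$ and $\xi_i$. For a
$k$-element set $A\subset[n]$ let $I_A:=h_\sigma(Z_{n,i}:i\in A)$ and
$J_A:=h_\sigma(Z_i:i\in A)$. If $i\in A$, then
\[
  \xi_i=E[J_A\,|\,Z_{n,i},Z_i]-EJ_A,\quad\text{and we put}\quad
  \eta_i:=E[I_A\,|\,Z_{n,i},Z_i]-EI_A,
\]
which likewise does not depend on the choice of $A\ni i$. The covariance of
$I_A$ and $\xi_i$ is $E\eta_1\xi_1$ for the $k$ indices $i\in A$, and $0$
for all others. Hence \eqref{eq:L} and~\eqref{eq:W} give
$EW_nL_n=E\eta_1\xi_1$. Together with $EL_n^2=E\xi_1^2$ this yields
\begin{equation}\label{eq:split}
  E(W_n-L_n)^2\;=\;\bigl(EW_n^2-E\eta_1^2\bigr)\;+\;E(\eta_1-\xi_1)^2.
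\end{equation}

Conditioning and centering do not increase second moments, so the last term
is at most $E(I_{[k]}-J_{[k]})^2$. The sum of $(I_{[k]}-J_{[k]})^2$ over
$\sigma\in\bS_k$ is $2$ if the two patterns differ and $0$ otherwise. This
accounts for $2\delta_{n,k}$ in~\eqref{eq:main}.

For the first term we use that $EW_n^2$ is $n/k^2$ times the average of
$\cov(I_A,I_B)$ over all pairs $A,B$. This covariance is $0$ if $A$ and $B$
are disjoint. It is $E\eta_1^2$ if they share exactly one index, by
conditional independence. In all cases it is at most
$\var I_A\le C_n^\bS(\sigma)$. Thus, if $R$ is the size of the intersection
of two independent uniformly chosen $k$-element subsets of $[n]$,
\[
  EW_n^2\;\le\;\frac{n}{k^2}\Bigl(\bP(R=1)\,E\eta_1^2
                 +\bP(R\ge2)\,C_n^\bS(\sigma)\Bigr).
\]
A given index lies in both subsets with probability $(k/n)^2$, and two
given indices do so with probability at most $(k/n)^4$. Therefore
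$ER=k^2/n$ and $E[R(R-1)]\le(k^2/n)^2$. The first of these moments bounds
$\bP(R=1)$, and both bound $\bP(R\ge2)$. It follows that
\[
  EW_n^2-E\eta_1^2\;\le\;\min\{1,k^2/n\}\,C_n^\bS(\sigma).
\]
Now sum over $\sigma\in\bS_k$ and use
$\sum_{\sigma\in\bS_k}C_n^\bS(\sigma)=1$.
\end{proof}

For the weights used in~\cite{BG}, the following is Theorem~2 of that
paper.

\begin{theorem}\label{thm:CLT}
Let the weights satisfy~\eqref{eq:weights}. If $C,C_1,C_2,\ldots$ are
copulas with $C_n\toweak C$, and if the integers $0\le k_n\le n$ tend to
infinity, then
\[
  W_{n,k_n}\;\todistr\;W_C\quad\text{in }\bH,
\]
where $W_C$ is a centered Gaussian element of $\bH$ with covariance
function $\rho_C$.
\end{theorem}

\begin{proof}
The claim involves only the distribution of each $W_{n,k_n}$, so we are
free to couple the samples. Taking independent copies of the sequence
provided by~(F1), we may assume that the pairs $(Z_{n,i},Z_i)$, $i\in\bN$,
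are i.i.d.\ for each $n$, and that $Z_{n,i}\to Z_i$ almost surely for each
$i$. With probability one $(Z_1,\ldots,Z_k)$ has no ties, and $\Pi$ is then
constant near this tuple. Hence $\delta_{n,k}\to0$ as $n\to\infty$ for
every fixed $k$.

Using Lemma~\ref{lem:main} for $k\le k_n$ and \eqref{eq:trace} for $k>k_n$
we obtain
\begin{equation}\label{eq:total}
  E\|W_{n,k_n}-L_n\|^2\;\le\;
  \sum_{k\le k_n}\bar p_k\bigl(\min\{1,k^2/n\}+2\delta_{n,k}\bigr)
  \;+\sum_{k>k_n}\bar p_k.
\end{equation}
By \eqref{eq:weights} and dominated convergence the right hand side tends
to $0$. Further, \eqref{eq:trace} gives
$E\|\xi_1\|^2\le\sum_k\bar p_k<\infty$, so that $L_n\todistr W_C$ by~(F2).
The claim follows from Slutsky's lemma~\cite[Theorem~3.1]{Bill}.
\end{proof}

The proof is complete. The first two of the following remarks show that
(F1) and (F2) only serve as abbreviations, and the other two record
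by-products.

\begin{remark}
(a) An explicit coupling can take the place of~(F1). Divide the unit square
into $m^2$ equal square cells, and let $d_{n,m}$ be the total variation
distance between the distributions that $C_n$ and $C$ induce on the set of
cells. Cell boundaries are null sets for $C$, so $d_{n,m}\to0$ for fixed
$m$. Hence $d_{n,m_n}\to0$ for some sequence $m_n\to\infty$. With $m=m_n$,
choose the cells of $Z_{n,i}$ and $Z_i$ such that they agree with
probability $1-d_{n,m_n}$, and then draw the two points from their
conditional distributions within these cells. The two patterns coincide if
the cells agree for all $i\le k$ and lie in $k$ different rows and $k$
different columns. Thus
$\delta_{n,k}\le k\,d_{n,m_n}+k(k-1)/m_n\to0$.

(b) The case of~(F2) that we use follows from the central limit theorem in
$\bR^d$. Since $\rho_C$ is a covariance function, there is a centered
Gaussian process $W_C$ on $\bS$ with these covariances, and
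$E\|W_C\|^2<\infty$ by~\eqref{eq:trace}. Again by~\eqref{eq:trace}, setting
all coordinates with $|\sigma|>m$ to zero changes each of $L_n$ and $W_C$
by at most $\epsilon_m:=(\sum_{k>m}\bar p_k)^{1/2}$ in expected norm. Only
finitely many coordinates remain, so
$\limsup_n|Ef(L_n)-Ef(W_C)|\le2\epsilon_m$ for every bounded
$f:\bH\to\bR$ with Lipschitz constant~1. Now let $m\to\infty$.

(c) Condition~\eqref{eq:weights} admits $p_\sigma=q_{|\sigma|}$ for every
positive probability mass function $q$ on $\bN$. For these weights the
Cauchy--Schwarz inequality gives
\[
  \|f\|_{q,\infty}:=\sum_{k=1}^\infty q_k\max_{\sigma\in\bS_k}|f(\sigma)|
  \;\le\;\|f\|.
\]
By the continuous mapping theorem, Theorem~\ref{thm:CLT} therefore also
holds for the norm $\|\cdot\|_{q,\infty}$, which is mentioned as a possible
alternative in~\cite[Remark~3(c)]{BG}.

(d) If $C_n=C$ we may take $Z_{n,i}=Z_i$, so that $\delta_{n,k}=0$. Then
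\eqref{eq:total} with $k_n=n$ gives
$E\|W_{n,n}-L_n\|^2\le n^{-1}\sum_k k^2\bar p_k$. For the weights
of~\cite{BG} this is of order $1/n$, uniformly over all copulas.
\end{remark}

\end{document}
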